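\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Psn}{\overline{\mathbb P}_n}

\title{A Short Proof of the Sharp Hyperbolic Cutoff\\
for Reverse Araki-Type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent theorem of Vuong says that, for $s\geq1$ and $r\geq0$,
\[
A^{r+s}B^s\succ_{\log}A^r(A^{1/2}BA^{1/2})^s
\]
is valid for all positive semidefinite matrices exactly when $r(s-2)\leq s$,
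and that otherwise the trace inequality has $3\times3$ positive definite
counterexamples. We give a short proof of the whole theorem. Sufficiency takes
three applications of the L\"owner--Heinz inequality and the usual passage to
antisymmetric tensor powers; it needs no Furuta-type inequality and no
induction. Necessity follows from one explicit pair of rank-two matrices,
without asymptotic analysis.

The same pair disproves the monotone-weight inequality for $s>2$. As a
complement, we recover the minimality of dimension $3$ by counting the zeros of
a sum of four exponentials.
\end{abstract}

\section{Introduction}

We write $\Pn$ for the positive definite and $\Psn$ for the positive
semidefinite complex $n\times n$ matrices. The relations $S\leq T$ and $S<T$
mean $T-S\in\Psn$ and $T-S\in\Pn$, and $S^0=I$ by convention. Nonnegative
eigenvalues are listed as $\lambda_1\geq\cdots\geq\lambda_n$, and
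$X\succ_{\log}Y$ stands for
\[
\prod_{j=1}^k\lambda_j(X)\geq\prod_{j=1}^k\lambda_j(Y),
\qquad 1\leq k\leq n,
\]
with equality at $k=n$. This relation forces $\Tr X\geq\Tr Y$
\cite[Chapter~II]{Bhatia}.

Throughout, $s\geq1$ and $r\geq0$. To a pair $A,B\in\Psn$ we attach the
positive semidefinite matrices
\begin{equation}\label{eq:CXY}
C=A^{1/2}BA^{1/2},\qquad
X=A^{(r+s)/2}B^sA^{(r+s)/2},\qquad
Y=A^{r/2}C^sA^{r/2}.
\end{equation}
They depend continuously on $(A,B)$. The eigenvalues of $X$ and $Y$ are those
of $A^{r+s}B^s$ and $A^rC^s$, respectively.

Congruence preserves the matrix order and inversion reverses it. The only
other operator inequality we use is that of L\"owner and Heinz
\cite[Chapter~V]{Bhatia}:
\begin{equation}\label{eq:LH}
0<S\leq T\quad\Longrightarrow\quad S^t\leq T^t,
\qquad 0\leq t\leq1.
\tag{LH}
\end{equation}
If $S<T$ and $t>0$, the conclusion is strict, since then $S\leq cT$ for some
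$c<1$.

The Araki--Lieb--Thirring inequality \cite{Araki} is
$\Tr A^sB^s\geq\Tr C^s$. Liu and Cheng \cite{LiuCheng} conjectured two
extensions of it. The first is
\begin{equation}\label{eq:LC1}
\Tr f(A)A^sB^s\geq\Tr f(A)(A^{1/2}BA^{1/2})^s
\end{equation}
for every \emph{monotone weight} $f$, that is, every nonnegative nondecreasing
function on an interval containing $\spec(A)$. The second is a reverse form of
the Bebiano--Lemos--Provid\^encia inequality \cite{BLP}:
\begin{equation}\label{eq:LC2}
A^{r+q}B^q\succ_{\log}A^r\bigl(A^{p/2}B^pA^{p/2}\bigr)^{q/p},
\qquad 0<p\leq q,\quad r\geq0.
\end{equation}
The case $r\leq p$ of \eqref{eq:LC2} goes back to Matsumoto, Nakamoto, and
Fujii \cite{MNF}. Shi, Wei, and Wang \cite{SWW} obtained \eqref{eq:LC2} for
$q\leq2p$ and \eqref{eq:LC1} for $s\leq2$.

Vuong \cite{Vuong} settled the remaining cases. The main theorem of that paper
says that \eqref{eq:LC2} holds universally if and only if $r(q-2p)\leq pq$,
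and that otherwise its trace version fails in $\mathbb P_3$. For $p=1$ and
$q=s$ the condition reads $\theta\geq0$, where
\begin{equation}\label{eq:theta}
\theta:=1-\frac{r(s-2)}{s}.
\end{equation}
For sufficiency, Vuong quotes \cite{SWW} when $s\leq2$ and Tanahashi's Furuta
inequality with negative powers \cite{Tanahashi} when $s>2$, and reaches
$\theta=0$ by a limit. Necessity rests on uniform eigenvector asymptotics for a
rank-one perturbation with two scales. The same paper shows that
\eqref{eq:LC1} fails in dimension $3$ for each $s>2$, but always holds in
dimension $2$.

These results are not new here; our contribution is a simpler proof. For
sufficiency we suppose that $\lambda_1(X)<\lambda_1(Y)$ and normalize the
\emph{larger} of the two numbers to be $1$. The inequality $C^s\leq A^{-r}$,
which is ordinarily the goal, then becomes a hypothesis. It bounds the middle
factor in $C^s=CC^{s-2}C$, and so improves itself to a strict inequality, a
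contradiction. For necessity we take $A$ and $B$ of rank two. One trace can
then be computed exactly and is less than $3^s$, while a $2\times2$ eigenvector
shows that the other is at least $\eps^\theta$, where $\eps\in(0,1)$ is ours to
choose.

Several ingredients are borrowed. Lowering an exponent by splitting off outer
factors and then applying \eqref{eq:LH} is a standard step in proofs of
Furuta-type inequalities, where it is usually iterated; see
\cite{Furuta} and, for negative powers, \cite{Kamei,Tanahashi}. Our computation
for $s\leq2$ follows the pattern of \cite{Furuta}. The tensor power argument is
that of \cite{Araki,AndoHiai}. The counterexample is a degenerate form of
Vuong's, and keeps the idea of giving $B$ a large eigenvalue in a direction
orthogonal to the top eigenvector of $A$.

Section~\ref{sec:counter} gives the counterexample, and
Section~\ref{sec:power} completes the proof of the main theorem for $p=1$.
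Section~\ref{sec:monotone}, which the main theorem does not need, treats
monotone weights. Section~\ref{sec:pqr} restores general $p$. The estimates
with multiplicative constants in \cite{Vuong} are not revisited.

\section{A rank-two counterexample beyond the hyperbola}\label{sec:counter}

We begin with necessity. A strict inequality between traces survives small
perturbations, so we are free to work with singular matrices.

\begin{theorem}\label{thm:counter}
If $s>2$ and $r>s/(s-2)$, then some $A,B\in\mathbb P_3$ satisfy
\begin{equation}\label{eq:failure}
\Tr A^{r+s}B^s<\Tr A^r(A^{1/2}BA^{1/2})^s.
\end{equation}
\end{theorem}

\begin{proof}
Here $\theta<0$, so $\eps:=3^{s/\theta}$ lies in $(0,1)$. With $u=(1,1,1)^T$
and $v=(0,1,-1)^T$, take
\[
A=\diag(1,\eps,0),\qquad B=uu^*+\eps^{-(r+s)/s}\,vv^*.
\]
Since $u\perp v$, we have $B^s=3^{s-1}uu^*+2^{s-1}\eps^{-(r+s)}vv^*$, and hence
\[
\Tr A^{r+s}B^s=3^{s-1}(1+\eps^{r+s})+2^{s-1}<3^s.
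\]
On the other side,
\[
C=\begin{pmatrix}1&\sqrt\eps\\ \sqrt\eps&\eps+\eps^{-r/s}\end{pmatrix}\oplus0.
\]
Its largest eigenvalue $\mu$ satisfies $\mu\geq C_{22}>\eps^{-r/s}>1$. By the
first row of the eigenvalue equation, $(\sqrt\eps,\mu-1,0)^T$ is an eigenvector
for $\mu$, and its squared length is $\eps+(\mu-1)^2\leq\mu^2$. Keeping only
this term in the spectral decomposition of $C^s$, we get
\[
\Tr A^rC^s\geq(C^s)_{11}\geq\mu^s\,\frac{\eps}{\mu^2}
\geq\eps^{1-r(s-2)/s}=\eps^\theta=3^s.
\]
Thus \eqref{eq:failure} holds. By continuity it also holds for the positive
definite pair $A+\delta I$, $B+\delta I$ when $\delta>0$ is small.
\end{proof}

Since $x^r$ is a monotone weight, the other conjectures need no separate
construction.

\begin{corollary}\label{cor:monotone-counter}
For each $s>2$, inequality \eqref{eq:LC1} fails in $\mathbb P_3$. So does its
dual form $\Tr g(A)C^s\geq\Tr g(A)A^sB^s$, proposed in \cite{SWW} for functions
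$g$ with $x^sg(x)$ nonnegative and nonincreasing.
\end{corollary}

\begin{proof}
Take $r,A,B$ as in Theorem~\ref{thm:counter}, and let $f(x)=x^r$. For the dual
form, substitute $(A^{-1},C)$ for $(A,B)$ as in \cite{LiuCheng,Vuong}, and let
$g(x)=x^{-r-s}$. Both inequalities become $\Tr A^{r+s}B^s\geq\Tr A^rC^s$, which
contradicts \eqref{eq:failure}.
\end{proof}

\section{The power-weight range from the L\"owner--Heinz inequality}
\label{sec:power}

Sufficiency comes down to a comparison of largest eigenvalues. The next lemma
contains the case of Tanahashi's theorem that is quoted in \cite{Vuong}; we
prove it directly.

\begin{lemma}\label{lem:top}
If $\theta\geq0$ and $A,B\in\Pn$, then the matrices in \eqref{eq:CXY} satisfy
$\lambda_1(Y)\leq\lambda_1(X)$.
\end{lemma}

\begin{proof}
Suppose not. Both $X$ and $Y$ are homogeneous of degree $s$ in $B$, so we may
assume that $\lambda_1(X)<\lambda_1(Y)=1$. With $m=r+s\geq1$, this gives
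\[
\text{(a)}\ \ B^s<A^{-m},\qquad
\text{(b)}\ \ A^m<B^{-s},\qquad
\text{(c)}\ \ C^s\leq A^{-r},
\]
where (b) is obtained by inverting (a). We claim that
\begin{equation}\label{eq:claim}
C^s\leq A^{1/2}B^{s(r+1)/m}A^{1/2}.
\end{equation}
Granting this, apply \eqref{eq:LH} to (a) with exponent $(r+1)/m\in(0,1]$. We
get $B^{s(r+1)/m}<A^{-(r+1)}$, so $C^s<A^{-r}$. This says $Y<I$, contrary to
$\lambda_1(Y)=1$.

To prove \eqref{eq:claim} for $s>2$, note that $0\leq\theta\leq1$. Applying
\eqref{eq:LH} to (c) with exponent $(s-2)/s$, and to (b) with exponent
$\theta/m$, gives $C^{s-2}\leq A^{\theta-1}$ and $A^\theta\leq B^{-s\theta/m}$.
Hence
\[
C^s=CC^{s-2}C\leq CA^{\theta-1}C
=A^{1/2}BA^\theta BA^{1/2}
\leq A^{1/2}B^{2-s\theta/m}A^{1/2}.
\]
This is \eqref{eq:claim}, because $2m-s\theta=s(r+1)$.

For $1\leq s\leq2$, put $T=B^{1/2}A^{1/2}$. Polar decomposition gives
$(T^*T)^s=T^*(TT^*)^{s-1}T$, that is,
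\begin{equation}\label{eq:polar}
C^s=A^{1/2}B^{1/2}\bigl(B^{1/2}AB^{1/2}\bigr)^{s-1}B^{1/2}A^{1/2}.
\end{equation}
Applying \eqref{eq:LH} to (b) with exponent $1/m$ gives
$B^{1/2}AB^{1/2}\leq B^{r/m}$. By \eqref{eq:polar} and \eqref{eq:LH} with
exponent $s-1$,
\[
C^s\leq A^{1/2}B^{1+r(s-1)/m}A^{1/2}.
\]
This is again \eqref{eq:claim}, because $m+r(s-1)=s(r+1)$.
\end{proof}

We can now prove the main theorem of \cite{Vuong} in normalized form, including
the range $s\leq2$ due to \cite{SWW}.

\begin{theorem}\label{thm:main}
For $s\geq1$ and $r\geq0$, the following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Either $s\leq2$, or $s>2$ and $r\leq s/(s-2)$.
\item[\textup{(ii)}] $A^{r+s}B^s\succ_{\log}A^r(A^{1/2}BA^{1/2})^s$ for all $n$
and all $A,B\in\Psn$.
\item[\textup{(iii)}] $\Tr A^{r+s}B^s\geq\Tr A^r(A^{1/2}BA^{1/2})^s$ for all
$n$ and all $A,B\in\Psn$.
\item[\textup{(iv)}] The inequality in \textup{(iii)} holds for all
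$A,B\in\mathbb P_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, and
(iv)$\Rightarrow$(i) is Theorem~\ref{thm:counter}.

Assume (i), which says that $\theta\geq0$. By continuity it is enough to prove
$X\succ_{\log}Y$ for $A,B\in\Pn$. The antisymmetric tensor power $\wedge^k$
respects products and real powers of positive definite matrices
\cite[Chapter~I]{Bhatia}. Replacing $(A,B)$ by $(\wedge^kA,\wedge^kB)$
therefore replaces $(X,Y)$ by $(\wedge^kX,\wedge^kY)$, and Lemma~\ref{lem:top}
yields
\[
\prod_{j=1}^k\lambda_j(Y)=\lambda_1(\wedge^kY)
\leq\lambda_1(\wedge^kX)=\prod_{j=1}^k\lambda_j(X),
\qquad 1\leq k\leq n.
\]
For $k=n$, both sides equal $(\det A)^{r+s}(\det B)^s$. This proves (ii).
\end{proof}

\section{Monotone weights and the least dimension of failure}
\label{sec:monotone}

The dimension in Section~\ref{sec:counter} cannot be lowered. In \cite{Vuong}
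this is deduced from the following comparison, which is proved there by
differentiating an explicit spectral formula. Counting zeros avoids that
calculation.

\begin{lemma}\label{lem:two}
Let $B\in\mathbb P_2$ and $D=\diag(1,d)$ with $0<d<1$. Then
$(B^s)_{11}\geq((DBD)^s)_{11}$ for all $s\geq1$.
\end{lemma}

\begin{proof}
For real $x$, put $F(x)=(B^x)_{11}-((DBD)^x)_{11}$. If $B_{12}=0$, then $F$
vanishes identically. Otherwise $F(2)=(1-d^2)|B_{12}|^2>0$. Thus $F$ is a
nonzero real combination of at most four exponentials $\lambda^x$, and so has
at most three real zeros. (This is the classical consequence of Rolle's
theorem: dividing by one exponential and differentiating removes one term and
lowers the number of zeros by at most one.) Since $D$ fixes the first basis
vector, $F(-1)=F(0)=F(1)=0$. Hence $F$ has no zero in $(1,\infty)$, and it is
positive there because $F(2)>0$.
\end{proof}

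The next statement combines the monotone-weight theorems of \cite{SWW} and
\cite{Vuong}. The truncation $\widetilde A$ in its proof is taken from
\cite[Section~2]{LiuCheng}.

\begin{theorem}\label{thm:monotone}
Fix $s\geq1$ and $n\geq1$. Then \eqref{eq:LC1} holds for all $A,B\in\Psn$ and
all monotone weights if and only if $s\leq2$ or $n\leq2$.
\end{theorem}

\begin{proof}
If $s>2$ and $n\geq3$, take $f(x)=x^r$ with $r>s/(s-2)$ and pad the matrices of
Theorem~\ref{thm:counter} with zeros.

In the other direction, $f(A)$ is a nonnegative combination of the spectral
projections $P=\mathbf 1_{[t,\infty)}(A)$, $t\in\spec(A)$. So it suffices to
show that
\begin{equation}\label{eq:projection}
\Tr PC^s\leq\Tr PA^sB^s.
\end{equation}
Adding $\delta I$ to $A$ and $B$ does not change this family of projections, so
we may assume $A,B>0$. For $P=I$, \eqref{eq:projection} is the case $r=0$ of
Theorem~\ref{thm:main}. If $n=2$ and $P\neq I$, we may diagonalize and rescale
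$A$ so that $A=D^2$ and $P=\diag(1,0)$; then \eqref{eq:projection} is
Lemma~\ref{lem:two}.

Finally let $s\leq2$. By \eqref{eq:LH}, the map
$G(S)=B^{1/2}(B^{1/2}SB^{1/2})^{s-1}B^{1/2}$ preserves order on $\Pn$. Put
$Q=I-P$ and $\widetilde A=PA+tQ$, so that $G(\widetilde A)\geq G(A)$ and
$G(\widetilde A)\geq G(tI)=t^{s-1}B^s$. Using \eqref{eq:polar}, and the case
$P=I$ for the pair $(\widetilde A,B)$, we obtain
\begin{align*}
\Tr PC^s=\Tr PA\,G(A)
&\leq\Tr PA\,G(\widetilde A)
=\Tr\widetilde A\,G(\widetilde A)-t\Tr Q\,G(\widetilde A)\\
&\leq\Tr\widetilde A^sB^s-t^s\Tr QB^s
=\Tr PA^sB^s.\qedhere
\end{align*}
\end{proof}

\section{The cutoff in the $(p,q,r)$ variables}\label{sec:pqr}

A change of variables turns Theorem~\ref{thm:main} into the general form of
Vuong's theorem.

\begin{theorem}\label{thm:pqr}
Let $0<p\leq q$ and $r\geq0$. If $q\leq2p$, or if $q>2p$ and
$r\leq pq/(q-2p)$, then \eqref{eq:LC2} holds for all $n$ and all $A,B\in\Psn$.
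In every other case there are $A,B\in\mathbb P_3$ with
\[
\Tr A^{r+q}B^q<\Tr A^r\bigl(A^{p/2}B^pA^{p/2}\bigr)^{q/p}.
\]
\end{theorem}

\begin{proof}
The map $S\mapsto S^p$ is a bijection of $\Psn$ and of $\Pn$. Apply
Theorem~\ref{thm:main} with $(A^p,B^p,r/p,q/p)$ in place of $(A,B,r,s)$.
Statement (ii) becomes \eqref{eq:LC2}, and statement (i) becomes
$r(q-2p)\leq pq$.
\end{proof}

\section{Conclusion}

The single exponent $\theta=1-r(s-2)/s$ accounts for both sides of the
hyperbola when $s>2$. If $\theta\geq0$, the L\"owner--Heinz inequality applies
to the factor $A^\theta$ that arises from $C^s=CC^{s-2}C$, and the
log-majorization follows, on the boundary as well as inside it. If $\theta<0$,
a rank-two pair makes the supposedly smaller trace at least $\eps^\theta$ while
the other stays below $3^s$.

\begin{thebibliography}{99}

\bibitem{AndoHiai}
T.~Ando and F.~Hiai,
Log majorization and complementary Golden--Thompson type inequalities,
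\emph{Linear Algebra Appl.} \textbf{197/198} (1994), 113--131.

\bibitem{Araki}
H.~Araki,
On an inequality of Lieb and Thirring,
\emph{Lett. Math. Phys.} \textbf{19} (1990), 167--170.

\bibitem{BLP}
N.~Bebiano, R.~Lemos, and J.~da Provid\^encia,
Inequalities for quantum relative entropy,
\emph{Linear Algebra Appl.} \textbf{401} (2005), 159--172.

\bibitem{Bhatia}
R.~Bhatia,
\emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{Furuta}
T.~Furuta,
An elementary proof of an order preserving inequality,
\emph{Proc. Japan Acad. Ser. A} \textbf{65} (1989), 126.

\bibitem{Kamei}
E.~Kamei,
Complements to the Furuta inequality, II,
\emph{Math. Japon.} \textbf{45} (1997), 15--23.

\bibitem{LiuCheng}
P.-C.~Liu and H.-C.~Cheng,
On Araki-type trace inequalities,
arXiv:2507.05242 (2025).

\bibitem{MNF}
A.~Matsumoto, R.~Nakamoto, and M.~Fujii,
Reverse of Bebiano--Lemos--Provid\^encia inequality and complementary Furuta
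inequality,
\emph{RIMS K\^oky\^uroku} \textbf{1596} (2008).

\bibitem{SWW}
Shi, Wei, and Wang,
Theorems 2.1 and 2.4 and Conjectures 3.1--3.3, as reported in \cite{Vuong}.
Cited for attribution only.

\bibitem{Tanahashi}
K.~Tanahashi,
The Furuta inequality with negative powers,
\emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 1683--1692.

\bibitem{Vuong}
T.~D.~Vuong,
Sharp hyperbolic cutoffs and dimension-sharp counterexamples for reverse
Araki-type inequalities,
arXiv:2607.01263 (2026).

\end{thebibliography}

\end{document}
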